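\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=2pt,topsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\title{Lorentz boosts and the graphs of flat foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The creases of a flat folding of the plane form a planar graph. Eppstein asked which graphs occur, how hard it is to recognize and to realize them, and whether more graphs occur if the paper may pass through itself. We settle these questions for finite graphs. A folding lifts to an isotropic surface in $\R^{2,2}$, and we show that a suitable Lorentz boost of this surface removes all self-intersections while keeping the graph. We then characterize the graphs of flat foldings by two matching conditions on their faces. Whether these conditions hold does not depend on the planar embedding. They can be tested in polynomial time, and if they hold, a folding with rational coordinates and without self-intersections can be computed in polynomial time.
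\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines which finite graphs can be drawn as the crease pattern of a flat origami on an unbounded sheet. The tools come from the geometry of the dimer model.

Let us describe the problem. A \emph{local flat folding} is a continuous, piecewise isometric map of the plane to itself. It is a \emph{global flat folding} if the layers can be stacked in space without self-intersections. For a given drawing of the creases, local foldability is an angle condition at each vertex, whereas global foldability is NP-hard to decide \cite{BH96}. Eppstein \cite{Epp18} proposed to prescribe only the graph of the creases, with a vertex $\infty$ as the common endpoint of all unbounded creases, and to leave the drawing free. He characterized the trees that occur, and he proved that a finite folding graph is 2-connected and 4-edge-connected. His list of open problems begins with the following four.
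\begin{enumerate}
\item Characterize the plane graphs, with a specified vertex $\infty$, that come from global flat foldings.
\item Determine the complexity of recognizing and of realizing these graphs.
\item Decide whether local and global flat foldings have the same graphs.
\item Decide whether the dual orthotrees, a family for which he constructed local flat foldings, have global flat foldings.
\end{enumerate}
We solve all four for finite graphs.

Local flat foldings also occur in statistical mechanics. There the crease patterns are called \emph{Coulomb gauges} \cite{KLRR22} or \emph{t-embeddings} \cite{CLR23}, and they are built from pairs of functions in the kernel of a Kasteleyn matrix. Chelkak, Laslier and Russkikh \cite{CLR21} regard the pattern and its folded image together as a surface in $\R^{2,2}$. Chelkak \cite{Che24} does the same in $\R^{2,1}$ for the Ising model, and observes that Lorentz transformations produce new patterns on the same graph. The closest existence result is due to Galashin \cite{Gal24,Gal26}, who proved that every nondegenerate weighted planar bipartite graph in a disk has a t-embedding. These patterns live on a bounded polygon, and their boundary creases need not extend to disjoint rays. Moreover, the definition of a t-embedding allows the paper to pass through itself.

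Our first result removes the self-intersections. We show that a fast Lorentz boost turns any local flat folding into one that is monotone along horizontal lines. The layers of such a folding can be stacked according to the vertical coordinate on the unfolded sheet (Theorem~\ref{th:boost}). This solves (iii) and (iv).

Our second result is the characterization (Theorem~\ref{th:main}). The graph has to be 2-connected with even degrees, at least four at the vertices other than $\infty$, so that its faces have a checkerboard coloring. Beyond this, two conditions are necessary and sufficient. First, every set of $k\ge1$ bounded faces of one color has at least $k+2$ neighbors. Second, the bounded faces can be grouped into neighboring pairs, apart from one explicit exceptional case that is modeled on the twist folds. Necessity follows from angle sums. For sufficiency we use the product formula of \cite{KLRR22,CLR23}, with boundary values that keep the rays apart. We prove convexity of the faces by counting sign changes, a method that Gortler, Gotsman and Thurston \cite{GGT06} used for Tutte's theorem. The construction is linear algebra, and it leads to polynomial algorithms (Theorem~\ref{th:algorithm}). This solves (i) and (ii).

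\subsection{Plan of the paper}

Section~\ref{sec:foldings} collects the definitions and the known facts. Section~\ref{sec:lift} treats the boost. The combinatorial conditions are introduced in Section~\ref{sec:admissible} and shown to be necessary in Section~\ref{sec:angles}. Sections~\ref{sec:closing} and~\ref{sec:convex} construct the faces of one color, and Section~\ref{sec:realization} assembles them to a folding. Section~\ref{sec:flips} shows that the embedding plays no role, and Section~\ref{sec:algorithms} contains the algorithms.

\section{Flat foldings}\label{sec:foldings}

We use the model of \cite{Epp18}, restricted to finitely many creases. Polygons are closed and may be unbounded.

\begin{definition}
A \emph{local flat folding} is a continuous map $\varphi:\R^2\to\R^2$ such that the plane is covered by finitely many convex polygons on each of which $\varphi$ is an isometry. It is a \emph{global flat folding} if for every $\varepsilon>0$ there is a topological embedding $\R^2\to\R^3$ whose projection to the first two coordinates is everywhere within distance $\varepsilon$ of $\varphi$.
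\end{definition}

The points near which $\varphi$ is not an isometry form straight \emph{creases}, and a point where three or more creases meet is a \emph{vertex}. As in \cite{Epp18}, we assume that there is at least one vertex. Every crease is then a segment or a ray. The \emph{graph} $\Gamma$ of $\varphi$ consists of the vertices, the creases, and a further vertex $\infty$ at which all rays end. It is embedded in the sphere $\R^2\cup\{\infty\}$.

Graphs may have multiple edges. We call a graph \emph{2-connected} if it has at least two vertices, has no loops, and is connected and remains so after deleting any one vertex. The following facts can be found in \cite[Sections~2 and~4]{Epp18}. The angle condition is Kawasaki's theorem.

\begin{theorem}\label{th:classical}
Let $\Gamma$ be the graph of a local flat folding $\varphi$.
\begin{enumerate}
\item Each face is a convex polygon on which $\varphi$ is an isometry. Call it \emph{white} if $\varphi$ preserves the orientation and \emph{black} otherwise. Then every edge separates a black face from a white face.
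\item Each vertex other than $\infty$ has even degree at least four. Its black angles sum to $\pi$, and so do its white angles.
\item $\Gamma$ is 2-connected.
\end{enumerate}
\end{theorem}

\section{The Lorentz lift}\label{sec:lift}

Let $\R^{2,2}$ be the space $\R^4$ with the quadratic form $x_1^2+x_2^2-x_3^2-x_4^2$. The \emph{lift} of a local flat folding $\varphi=(\varphi_1,\varphi_2)$ is the map
\[
(x,y)\mapsto\bigl(x,\,y,\,\varphi_1(x,y),\,\varphi_2(x,y)\bigr)\in\R^{2,2},
\]
see \cite{CLR21}. Since $\varphi$ is an isometry on each face, the lift of each face lies in an isotropic plane. This property is preserved by the isometries of $\R^{2,2}$.

Let us apply the boost in the $(x_1,x_3)$-plane with velocity $s\in[0,1)$. With $\gamma=(1-s^2)^{-1/2}$, the boosted lift is $(\Psi_s,\Phi_s)$, where
\begin{equation}\label{eq:boost}
\Psi_s=\bigl(\gamma(x+s\varphi_1),\,y\bigr),\qquad
\Phi_s=\bigl(\gamma(\varphi_1+sx),\,\varphi_2\bigr).
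\end{equation}
We need the following observation twice. Suppose that $g:\R^2\to\R$ is Lipschitz and that, for some $\kappa>0$,
\begin{equation}\label{eq:monotone}
g(x',y)-g(x,y)\ge\kappa\,(x'-x)\qquad\text{for all $y$ and all $x'>x$}.
\end{equation}
Then $(x,y)\mapsto(g(x,y),y)$ is a homeomorphism of $\R^2$. Indeed, it is bijective on each horizontal line, and its inverse is Lipschitz.

\begin{lemma}\label{lem:boost}
For each $s\in[0,1)$ the map $\Psi_s$ is a homeomorphism of $\R^2$, and $\varphi^s=\Phi_s\circ\Psi_s^{-1}$ is a local flat folding with the same embedded graph as $\varphi$.
\end{lemma}

\begin{proof}
The function $\varphi_1$ is 1-Lipschitz. Hence the first coordinate of $\Psi_s$ satisfies \eqref{eq:monotone} with $\kappa=\gamma(1-s)$, and $\Psi_s$ is an orientation preserving homeomorphism. On each face $f$ both $\Psi_s$ and $\Phi_s$ are affine, and
\[
|\dd\Psi_s|^2-|\dd\Phi_s|^2=\dd x^2+\dd y^2-\dd\varphi_1^2-\dd\varphi_2^2=0 .
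\]
Thus $\varphi^s$ is an isometry on the convex polygon $\Psi_s(f)$. Its determinant there is $\pm1$ and depends continuously on $s$, so it is the same as for $s=0$. Consequently the orientation still changes across every edge, and the creases of $\varphi^s$ are exactly the images of the creases of $\varphi$.
\end{proof}

On each face $\partial_x\varphi$ is a constant unit vector. There are finitely many faces, so after composing $\varphi$ with a rotation we may assume that none of these vectors is $(-1,0)$. This means that
\begin{equation}\label{eq:mu}
\mu:=\min_{\text{faces}}\ \partial_x\varphi_1>-1 .
\end{equation}

\begin{theorem}\label{th:boost}
Let $\varphi$ be a local flat folding that satisfies \eqref{eq:mu}, and let $s\in[0,1)$ with $s>-\mu$. Then for every $\varepsilon>0$ the map
\[
\iota(x,y)=\bigl(\varphi^s(x,y),\ \varepsilon\arctan y\bigr)
\]
is a topological embedding of $\R^2$ in $\R^3$. In particular, the graph of any local flat folding is also the graph of a global flat folding.
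\end{theorem}

\begin{proof}
The function $g=\gamma(\varphi_1+sx)$ satisfies \eqref{eq:monotone} with $\kappa=\gamma(\mu+s)>0$. Since $\Psi_s$ does not change $y$, we have
\[
\iota\circ\Psi_s=(g,\ \varphi_2,\ \varepsilon\arctan y).
\]
The first and the third coordinate already define a homeomorphism from $\R^2$ onto an open strip. Hence $\iota\circ\Psi_s$ is injective with continuous inverse, and so is $\iota$. The projection of $\iota$ is $\varphi^s$, which has the same graph as $\varphi$ by Lemma~\ref{lem:boost}.
\end{proof}

The \emph{dual orthotrees} are the graphs obtained from a vertex with four rays by repeatedly replacing a vertex other than $\infty$ with a wheel. Eppstein showed that all of them are graphs of local flat foldings \cite[Appendix~A]{Epp18}.

\begin{corollary}
Every dual orthotree is the graph of a global flat folding.
\end{corollary}

\begin{remark}
The boost replaces the slope $\partial_x\varphi_1$ of a face with $(\partial_x\varphi_1+s)/(1+s\,\partial_x\varphi_1)$, as in the relativistic addition of velocities. For $s>-\mu$ all slopes are positive, so no crease is vertical. In the embedding $\iota$, the face above a crease is folded on top of the face below it. Hence the color of the upper face decides whether the crease is a mountain or a valley.
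\end{remark}

\section{Admissible maps}\label{sec:admissible}

Theorem~\ref{th:classical} leads to the following class of graphs.

\begin{definition}
An \emph{Eulerian map} is a finite 2-connected graph $\Gamma$ embedded in the oriented sphere, with a marked vertex $\infty$, such that every other vertex has even degree at least four.
\end{definition}

The degree of $\infty$ is then even as well. Every face is bounded by a cycle, and we color the faces black and white so that the two faces at each edge have different colors. These two faces are \emph{neighbors}. We write $N(X)$ for the set of neighbors of a set $X$ of faces.

The edges at $\infty$ are called \emph{rays}, and the faces at $\infty$ are \emph{unbounded}. The other vertices and edges are \emph{finite}, and the other faces are \emph{bounded}. A \emph{wedge} is a face whose boundary consists of two rays. A \emph{corner} is an incident pair of a face and a vertex. It has the color of the face, and it is finite if the vertex is. We write it as $c=(e,e')$, where the edge $e'$ follows $e$ counterclockwise around the face.

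Let $B$ and $W$ be the sets of bounded black and bounded white faces, and put
\[
d=|B|-|W| .
\]
Let $V$ be the number of finite vertices and $E$ the number of edges. We denote the degree of $\infty$ by $2n$ and that of a finite vertex $v$ by $2m_v$. Euler's formula reads $V-E+|B|+|W|+2n=1$. Together with $\sum_v m_v=E-n$ it gives
\begin{equation}\label{eq:euler}
\sum_{v\ne\infty}(m_v-1)=|B|+|W|+n-1 .
\end{equation}

A \emph{pairing} of a set of faces is a partition into pairs of neighbors. The empty set has a pairing.

\begin{definition}\label{def:admissible}
An Eulerian map is \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[(S)] Every non-empty set $X$ of bounded faces of one color satisfies $|N(X)|\ge|X|+2$.
\item[(P)] Either the bounded faces have a pairing, or there is a \emph{major color} such that
\begin{itemize}
\item[--] some bounded face has the major color,
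\item[--] whichever bounded face of the major color is removed, the remaining bounded faces have a pairing, and
\item[--] every wedge has the major color.
\end{itemize}
\end{itemize}
\end{definition}

The definition is symmetric in the two colors. In the first case of (P) we have $d=0$, and in the second case $d=\pm1$.

\begin{remark}
If there are no bounded faces, both conditions hold trivially. These are the trees of \cite{Epp18}. A cycle of length at least three with two rays at each vertex is the graph of a twist fold, and it is admissible by the second case of (P). Now take a triangle with two, two and four rays at its vertices. This graph has all the connectivity properties proved in \cite{Epp18}. It is not admissible, because it has one bounded face and wedges of both colors.
\end{remark}

The second case of (P) restricts how the map can be separated.

\begin{lemma}\label{lem:separation}
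Let $\Gamma$ be admissible with major color white.
\begin{enumerate}
\item If a simple closed curve meets $\Gamma$ exactly in $\infty$ and a finite vertex $v$, then one of its two sides contains no vertex and at most two edges.
\item No finite vertex lies on two unbounded white faces.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The curve runs through unbounded faces only. Hence each bounded face lies on one side, and bounded neighbors lie on the same side. Remove a bounded white face and pair the others. This shows that the side of the removed face has one more white than black bounded face, while on the other side the two numbers agree. As the removed face was arbitrary, all bounded white faces lie on the same side. The other side therefore contains no bounded face at all.

The finite edges on that side form a forest. If the side contains a vertex, then it contains a vertex $u\ne v$ with at most one finite edge, and so $u$ has three consecutive rays. Two consecutive rays at a finite vertex bound a wedge, because every face is bounded by a cycle. We would get two neighboring wedges, one of them black, contrary to (P). So the side contains only rays at $v$, and for the same reason there are at most two.

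(ii) Otherwise draw a closed curve through this vertex, the two faces and $\infty$. On each side of the curve the vertex has a positive even number of edges. By (i), one side contains just two rays. They bound a wedge that is a neighbor of a white face, and hence is black. This contradicts (P).
\end{proof}

A \emph{matching} is a set of edges of $\Gamma$, no two of which lie on the same face. It \emph{covers} the faces on which its edges lie. For an edge $e$ we denote its black face by $b_e$ and its white face by $w_e$. If $(e,e')$ is a finite black corner, then $w_e\ne w_{e'}$, since the vertex has degree at least four and no face passes through it twice.

\begin{lemma}\label{lem:matching}
Let $\Gamma$ be admissible, let $c=(e,e')$ be a finite black corner, and put $w=w_e$ and $w'=w_{e'}$. There is a matching $M_c$ that covers $B$ and $W\setminus\{w,w'\}$, and covers neither $w$, nor $w'$, nor any unbounded black face.
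\end{lemma}

\begin{proof}
Consider the bipartite graph of neighbors between $B$ and the white faces other than $w,w'$. By (S) and Hall's theorem it has a matching that covers $B$.

It also has a matching that covers $W\setminus\{w,w'\}$. If $d\ge0$, then (P) provides a pairing of bounded faces that includes all of $W$. If $d=-1$, then one of $w,w'$ is bounded by Lemma~\ref{lem:separation}(ii), and (P) provides a pairing of all other bounded faces. In both cases we discard the pairs that contain $w$ or $w'$.

The theorem of Mendelsohn and Dulmage \cite{MD58} states that if a subset of one class of a bipartite graph is covered by a matching, and a subset of the other class is covered by a matching, then some matching covers both subsets. This gives $M_c$.
\end{proof}

\section{Angle sums}\label{sec:angles}

In this section $\Gamma$ is the graph of a local flat folding $\varphi$. Composing $\varphi$ with a reflection exchanges the colors, so we may assume that $d\le0$.

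Let $\theta_c\in(0,\pi)$ be the angle at a finite corner $c$. For an unbounded face $f$, let $\omega(f)\in[0,\pi)$ be the angle between its two rays. The angles of a face with $k$ edges sum to $(k-2)\pi$ if it is bounded, and to $(k-2)\pi+\omega(f)$ if it is unbounded. We add this up over the black faces. Each finite vertex contributes $\pi$, so $\pi V=\pi(E-2|B|-2n)+\sum_b\omega(b)$. By Euler's formula,
\begin{equation}\label{eq:omega}
\sum_{b\text{ black, unbounded}}\omega(b)=\pi(1+d).
\end{equation}
In particular $d\in\{0,-1\}$.

Identify $\R^2$ with $\C$. The linear part of $\varphi$ is $z\mapsto e^{2i\alpha(w)}z$ on a white face $w$ and $z\mapsto e^{2i\alpha(b)}\bar z$ on a black face $b$, with $\alpha\in\R/\pi\Z$. The two maps agree along a common edge, so the direction of that edge is $\alpha(b)-\alpha(w)$ modulo $\pi$. For a finite black corner $c=(e,e')$ it follows that
\begin{equation}\label{eq:telescope}
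\theta_c\equiv\alpha(w_{e'})-\alpha(w_e)\pmod\pi .
\end{equation}

\begin{lemma}\label{lem:hall}
Every non-empty set $X\subset B$ satisfies $|N(X)|\ge|X|+2$ and $|N(X)\cap W|\ge|X|-d$. The first inequality also holds for non-empty sets $X\subset W$.
\end{lemma}

\begin{proof}
Let $X\subset B$, and let $H$ be the subgraph of the dual graph that consists of $X$, $N(X)$ and all edges incident with $X$. Denote the number of these edges by $E_X$. Since $-d\ge0$, it suffices to prove the inequalities for each component, so let $H$ be connected.

The corners of $H$ at its black vertices correspond to the corners of the faces in $X$. Their angles sum to $\pi(E_X-2|X|)$. Along the boundary walk of a face of $H$, the right-hand sides of \eqref{eq:telescope} telescope. Hence the angles in each face of $H$ sum to a positive multiple of $\pi$. By Euler's formula $H$ has $E_X-|X|-|N(X)|+2$ faces, and therefore
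\[
E_X-|X|-|N(X)|+2\le E_X-2|X| .
\]
This is the first inequality. We did not use the sign of $d$ to prove it, so it holds for both colors.

If $N(X)\subset W$, the second inequality follows from the first. Otherwise, add to $H$ the dual cycle $C$ formed by the $2n$ unbounded faces and the rays. The resulting graph $H'$ is connected. An unbounded black face $b$ has degree two in $H'$, and we give its corner on the side away from $\infty$ the angle $\omega(b)\ge0$. Modulo $\pi$ this is the sum of all angles of $b$, so \eqref{eq:telescope} holds for this corner too.

Every face of $H'$, except the one containing $\infty$, has a corner at a vertex of $X$. Indeed, its boundary would otherwise be all of $C$, but $H$ is attached to $C$ on that side. So the angles in each of these faces again sum to at least $\pi$. We count the faces with Euler's formula and the angles with \eqref{eq:omega}, and obtain
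\[
(E_X+2n)-\bigl(|X|+|N(X)\cap W|+2n\bigr)+1\le E_X-2|X|+1+d .
\]
This is the second inequality.
\end{proof}

\begin{theorem}\label{th:necessary}
The graph of a local flat folding is an admissible Eulerian map.
\end{theorem}

\begin{proof}
It is an Eulerian map by Theorem~\ref{th:classical}, and (S) is part of Lemma~\ref{lem:hall}. If $d=0$, the second inequality of that lemma and Hall's theorem give a pairing of $B\cup W$. If $d=-1$, then $W$ is not empty, and Hall's condition for $B$ still holds after any one face of $W$ is removed. Moreover, \eqref{eq:omega} shows that $\omega(b)=0$ for all unbounded black faces. A wedge has a positive angle, so all wedges are white.
\end{proof}

\section{The closing equations}\label{sec:closing}

From now on $\Gamma$ is an admissible Eulerian map, with $d\in\{-1,0,1\}$. In this section and the next we construct the shapes of the black faces.

First we choose Kasteleyn signs, that is, signs $\sigma(e)=\pm1$ on the edges with
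\begin{equation}\label{eq:kasteleyn}
\prod_{e\ni v}\sigma(e)=(-1)^{m_v-1}\qquad\text{for every finite vertex $v$}.
\end{equation}
To find them, take a spanning tree rooted at $\infty$ and adjust the signs on its edges, starting from the leaves. Given positive weights $\ell(e)$ on the edges, we put $K(e)=\sigma(e)\ell(e)$.

Label the unbounded faces in cyclic order as $w_1,b_1,\dots,w_n,b_n$, with indices modulo $n$. Let $\sigma_j$ be the product of the signs of the two rays of $b_j$. In the product of \eqref{eq:kasteleyn} over all finite vertices, each finite edge occurs twice and each ray once. By \eqref{eq:euler} this gives $\sigma_1\cdots\sigma_n=(-1)^{d+n-1}$. Hence there are signs $\eta_1,\dots,\eta_n$ with
\begin{equation}\label{eq:eta}
\sigma_j\eta_j\eta_{j+1}=-1\quad(1\le j<n),\qquad\sigma_n\eta_n\eta_1=(-1)^d .
\end{equation}

\begin{definition}
A \emph{closing function} is a real function $h$ on the white faces, together with a real polynomial $p$ of degree at most $d+1$, such that
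\begin{align}
h(w_j)&=\eta_j\,p(j)&&\text{for } j=1,\dots,n,\label{eq:boundary}\\
\sum_{e\subset b}K(e)\,h(w_e)&=0&&\text{for all } b\in B.\label{eq:closing}
\end{align}
\end{definition}

We regard \eqref{eq:closing} as a linear system for the values of $h$ on $W$ and the coefficients of $p$. It has $|B|$ equations and $|W|+d+2=|B|+2$ unknowns. For a finite black corner $c=(e,e')$, add the two equations $h(w_e)=h(w_{e'})=0$, and let $D_c(\ell)$ be the determinant of the resulting square system. It is a homogeneous polynomial of degree $|B|$ in the weights.

\begin{lemma}\label{lem:determinant}
$D_c$ does not vanish at the indicator function of the matching $M_c$ of Lemma~\ref{lem:matching}.
\end{lemma}

\begin{proof}
For these weights, the system says that $h$ vanishes on $w_e$, on $w_{e'}$, and on the $|B|$ white faces covered by $M_c$. These are $|B|+2$ different faces, and they include all of $W$. So $d+2$ of them are unbounded. By \eqref{eq:boundary} the polynomial $p$ has $d+2$ zeros and vanishes. Thus the system has only the trivial solution.
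\end{proof}

Exchanging the colors, with the same signs $\sigma$, we get a non-zero polynomial $D_c$ for every finite white corner as well. We fix positive weights $\ell$ such that
\begin{equation}\label{eq:generic}
D_c(\ell)\ne0\qquad\text{for all finite corners $c$ of both colors}.
\end{equation}
The closing functions then form a two-dimensional space. We choose a basis $h_1,h_2$ and put
\[
F=h_1+ih_2,\qquad z(e)=K(e)F(w_e)\in\C .
\]
By \eqref{eq:generic}, the vectors $z(e)$ and $z(e')$ are linearly independent over $\R$ at every finite black corner $(e,e')$. Every edge belongs to such a corner, so $F$ has no zeros.

\section{Convex faces}\label{sec:convex}

Let $h$ be a closing function without zeros, and give each edge $e$ the sign of $\sigma(e)h(w_e)$. We call a black corner \emph{sharp} for $h$ if its two edges have opposite signs.

\begin{lemma}\label{lem:sharp}
For every closing function without zeros,
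\begin{enumerate}
\item each finite vertex $v$ has exactly $m_v-1$ sharp corners,
\item each bounded black face has exactly two sharp corners,
\item each unbounded black face has at most one finite sharp corner.
\end{enumerate}
\end{lemma}

\begin{proof}
We bound the number of finite sharp corners from above and from below.

At a finite vertex $v$, the two edges of a white corner involve the same value of $h$. By \eqref{eq:kasteleyn}, the signs of all edges at $v$ therefore have product $(-1)^{m_v-1}$. So the number of sharp corners among the $m_v$ black corners at $v$ has the parity of $m_v-1$, and is at most $m_v-1$. By \eqref{eq:euler} there are at most $|B|+|W|+n-1$ finite sharp corners.

Next consider the corners at $\infty$. Let $k\le d+1$ be the number of sign changes in the sequence $p(1),\dots,p(n)$. By \eqref{eq:eta} and \eqref{eq:boundary}, for $j<n$ the corner of $b_j$ at $\infty$ fails to be sharp exactly if $p(j)p(j+1)<0$. The corner of $b_n$ fails to be sharp exactly if $(-1)^{d+k}=1$, and in that case $k\le d$. So at least $n-d-1$ corners at $\infty$ are sharp.

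Every black face has an even number of sharp corners. Hence an unbounded face that is sharp at $\infty$ has at least one finite sharp corner. A bounded face has at least two, because both signs occur in \eqref{eq:closing}. Altogether there are at least
\[
2|B|+n-d-1=|B|+|W|+n-1
\]
finite sharp corners. The two bounds agree, so all the estimates are equalities.
\end{proof}

For a finite black corner $c=(e,e')$, let $\tau_c$ be the oriented angle from $z(e)$ to $z(e')$, so that $0<|\tau_c|<\pi$. We now average over directions, as in Milnor's treatment of total curvature \cite{Mil50}. For all but finitely many $t\in[0,\pi)$, the function $\operatorname{Re}(e^{-it}F)$ is a closing function without zeros. The corner $c$ is sharp for a set of $t$ of measure $|\tau_c|$. Integrating Lemma~\ref{lem:sharp} over $t$ gives
\begin{equation}\label{eq:average}
\sum_{c\text{ at }v}\bigl(\pi-|\tau_c|\bigr)=\pi,\qquad
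\sum_{c\text{ in }b}|\tau_c|=2\pi\quad(b\in B),\qquad
\sum_{c\text{ in }b_j}|\tau_c|\le\pi,
\end{equation}
where the sums run over finite black corners.

\begin{lemma}\label{lem:sign}
All the angles $\tau_c$ have the same sign.
\end{lemma}

\begin{proof}
Consider first a finite vertex $v$. The counterclockwise boundaries of the black faces orient the edges at $v$ alternately inwards and outwards, so each white corner at $v$ has one edge of each kind. In the product of $z(e')/z(e)$ over the black corners $(e,e')$ at $v$, the values of $F$ therefore cancel. By \eqref{eq:kasteleyn} the product is real with sign $(-1)^{m_v-1}$, that is, $\sum\tau_c\equiv(m_v-1)\pi$ modulo $2\pi$. Since $\sgn(\tau_c)(\pi-|\tau_c|)\equiv\pi-\tau_c$ modulo $2\pi$, we get
\[
\sum_{c\text{ at }v}\sgn(\tau_c)\bigl(\pi-|\tau_c|\bigr)\equiv\pi\pmod{2\pi}.
\]
By \eqref{eq:average} the absolute values of the terms sum to $\pi$. So all terms have the same sign.

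Now let $e$ be a finite edge, with black corners $(e^-,e)$ and $(e,e^+)$ at its ends, and suppose that their angles have opposite signs. Then there is a real linear form $\lambda$ on $\C$ that vanishes on $z(e)$ and is positive on $z(e^-)$ and $z(e^+)$. Choose linear forms $\lambda_k\to\lambda$ that are negative on $z(e)$ and such that the closing functions $\lambda_k\circ F$ have no zeros. For large $k$ both corners are sharp for $\lambda_k\circ F$.

If $b_e$ is unbounded, this contradicts Lemma~\ref{lem:sharp}(iii). If $b_e$ is bounded, it has no further sharp corner, so $\lambda_k\circ z$ is positive on all its edges other than $e$. In the limit, $\lambda\circ z$ is non-negative on all edges of $b_e$ and positive on $e^+$. This is impossible, because the vectors $z$ sum to zero around $b_e$ by \eqref{eq:closing}.

Thus the sign is constant at each finite vertex, and it agrees at the two ends of each finite edge. The claim follows since $\Gamma-\infty$ is connected.
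\end{proof}

After replacing $h_2$ with $-h_2$ if necessary, all $\tau_c$ are positive. A closed polygonal line that always turns left, by $2\pi$ in total, bounds a convex polygon. The same is true for a polygonal line that begins and ends with a ray and always turns left, by at most $\pi$ in total. The interior angles are $\pi-\tau_c$. In view of \eqref{eq:average}, we have proved the following.

\begin{theorem}\label{th:convex}
For each black face, the vectors $K(e)F(w_e)$ in counterclockwise order are the sides of a counterclockwise oriented convex polygon. For a ray, the vector gives only the direction of the side. The interior angles lie in $(0,\pi)$, and the angles of the black corners at each finite vertex sum to $\pi$.
\end{theorem}

\section{The graphs of flat foldings}\label{sec:realization}

Theorem~\ref{th:convex} also applies with the colors exchanged, and by \eqref{eq:generic} we may use the same $K$. This gives a complex function $G$ without zeros on the black faces, such that the vectors $K(e)G(b_e)$ describe convex polygons for the white faces, again with angle sum $\pi$ at each finite vertex. It remains to fit the two families of polygons together.

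\begin{theorem}\label{th:main}
Let $\Gamma$ be a finite graph embedded in the sphere, with a marked vertex $\infty$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is the graph of a global flat folding.
\item $\Gamma$ is the graph of a local flat folding.
\item $\Gamma$ is an admissible Eulerian map.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{th:boost} and~\ref{th:necessary}, we only need to show that (iii) implies (ii). Orient each edge so that its black face is on the left. Following \cite{KLRR22,CLR23}, put
\begin{equation}\label{eq:product}
\dd T(e)=K(e)\,G(b_e)\,F(w_e),\qquad
\dd O(e)=K(e)\,G(b_e)\,\overline{F(w_e)} .
\end{equation}
By the closing equations for $F$ and $G$, both expressions sum to zero around every bounded face. The bounded faces of $\Gamma$ are all but one of the faces of the connected graph $\Gamma-\infty$. So $\dd T$ and $\dd O$ are the increments of complex functions $T$ and $O$ on the finite vertices. On the rays they specify directions.

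The vectors $\dd T$ around a black face $b$ describe the polygon of Theorem~\ref{th:convex}, multiplied by $G(b)$. The counterclockwise boundary of a white face $w$ runs against the orientation of the edges, so it yields the corresponding white polygon multiplied by $-F(w)$. We can therefore extend $T$ to a continuous map $S^2\setminus\{\infty\}\to\C$ that takes each face homeomorphically, preserving the orientation, onto a closed convex polygon.

The two polygons at an edge lie on opposite sides of it, and the angles at each finite vertex sum to $\pi+\pi$. Hence $T$ is a local homeomorphism. It is proper, because there are only finitely many faces. So $T$ is a covering of $\C$, and thus a homeomorphism.

Define $\varphi$ on the polygons $T(w)$ and $T(b)$ as the isometries with linear parts
\[
z\mapsto\frac{\overline{F(w)}}{F(w)}\,z
\qquad\text{and}\qquad
z\mapsto\frac{G(b)}{\overline{G(b)}}\,\bar z
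\]
that send $T(v)$ to $O(v)$ for the finite vertices $v$ of the face. This is consistent, since both linear maps take $\dd T(e)$ to $\dd O(e)$ for every edge $e$ of the face. For the same reason, the isometries of two neighbors agree on their common edge. They have opposite orientations, so every edge is a crease. Thus $\varphi$ is a local flat folding with graph $\Gamma$.
\end{proof}

\begin{remark}
Eppstein also asks about sheets of a fixed bounded shape, and about the angular resolution of the crease pattern. We do not answer these two questions. A folding from Theorem~\ref{th:main} can be restricted to a large square, so admissibility is sufficient for square paper. However, on a bounded sheet two converging creases may reach the boundary before they cross, and then the argument of Section~\ref{sec:angles} does not apply.
\end{remark}

\section{Flips}\label{sec:flips}

The definition of admissibility refers to the faces, and a 2-connected graph may have exponentially many embeddings. Let us show that the choice does not matter. Take a simple closed curve that meets an embedded graph in exactly two vertices. A \emph{flip} replaces the part of the embedding on one side of the curve with its mirror image. By Whitney's theorem, any two embeddings of a 2-connected graph in the sphere are related by a sequence of flips and a reflection, see \cite{Whi33} and \cite[Section~2.6]{MT01}.

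\begin{theorem}\label{th:flips}
If one embedding of a graph with a marked vertex $\infty$ is an admissible Eulerian map, then so is every embedding.
\end{theorem}

\begin{proof}
Admissibility is invariant under reflection, so it suffices to consider one flip of an admissible map, and we may choose which side is flipped. If both arcs of the curve run through the same face, one side is empty and nothing changes. So let the curve run through two different faces.

Suppose that both vertices on the curve are finite. Realize the map by Theorem~\ref{th:main}. Two convex faces with two common vertices share the edge between them. Hence one side of the curve contains only this edge, and again nothing changes.

Now suppose that the curve passes through $\infty$. If there is a major color, then by Lemma~\ref{lem:separation}(i) the flip at most exchanges two parallel rays, and the new map is isomorphic to the old one.

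Otherwise the bounded faces have a pairing. The flip changes neither the bounded faces nor which of them are neighbors, so the pairing survives and (P) holds. To check (S), let $X$ be a non-empty set of bounded faces of one color in the new map. Split it as $X_1\cup X_2$ according to the two sides of the curve, with $X_1\ne\emptyset$. The faces in $X_1$ also had one color before the flip. They had the same number of neighbors as well, since the curve runs through two different faces both before and after the flip. So $|N(X_1)|\ge|X_1|+2$. The partners of the faces in $X_2$ are bounded and lie on the side of $X_2$, so they do not belong to $N(X_1)$. Hence $|N(X)|\ge|X_1|+2+|X_2|$.
\end{proof}

\section{Recognition and realization}\label{sec:algorithms}

Every step of the construction can be carried out with matchings and rational arithmetic, which gives our last result.

\begin{theorem}\label{th:algorithm}
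There is a deterministic polynomial-time algorithm that decides whether a finite graph is the graph of a global flat folding. The embedding and the vertex $\infty$ may each be prescribed or left free. If the answer is positive, the algorithm computes such a folding, in which the vertices, the direction vectors of the rays and the isometries of the faces are rational.
\end{theorem}

\begin{proof}
If $\infty$ is not prescribed, we try every vertex. If the embedding is not prescribed, we compute any planar embedding, which suffices by Theorem~\ref{th:flips}. By Theorem~\ref{th:main} it remains to test whether we have an admissible Eulerian map. By Hall's theorem, (S) holds for the black faces if and only if, for any two white faces, some matching covers $B$ and neither of the two. The same holds with the colors exchanged. So (S) and (P) amount to $O(E^2)$ bipartite matching problems.

To realize an admissible map, we first find weights that satisfy \eqref{eq:generic}. Start with $\ell\equiv1$ and go through the finite corners $c$, of which there are at most $2E$. Let $\chi$ be the indicator function of $M_c$. The polynomial $t\mapsto D_c(\ell+t\chi)$ has degree at most $E$, and its leading coefficient is $D_c(\chi)\ne0$ by homogeneity and Lemma~\ref{lem:determinant}. The corresponding polynomials of the corners treated earlier do not vanish at $t=0$. Hence there is an integer $0\le t\le2E^2$ at which none of these polynomials vanishes. We find it by evaluating the determinants, and replace $\ell$ with $\ell+t\chi$. In the end the weights are positive integers not larger than $4E^3+1$.

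Gaussian elimination now yields $F$ and $G$ with rational real and imaginary parts of polynomial bit length. Then \eqref{eq:product} gives a rational local flat folding.

Finally, the rotations by the angles $2\arctan j$ for $j=0,\dots,E$ are rational and distinct. Each of the at most $E$ faces rules out at most one of them, so one of them achieves \eqref{eq:mu}. Put
\[
k=\Bigl\lceil\frac{2}{1+\mu}\Bigr\rceil,\qquad
s=\frac{k^2-1}{k^2+1},\qquad
\gamma=\frac{k^2+1}{2k}.
\]
Then $0\le s<1$, $s>-\mu$ and $\gamma=(1-s^2)^{-1/2}$, and these numbers have polynomial bit length. So the boost \eqref{eq:boost} is rational, and by Theorem~\ref{th:boost} it produces a global flat folding.
\end{proof}

\end{document}
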